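\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hb}{\overline H}
\newcommand{\nit}{\noindent}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Curvature and strain effects in shear flows:\\ when turbulent flame speeds decrease with Markstein number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyu, Xin and Yu proved that the turbulent flame speed of the G-equation decreases with the Markstein number when the flow is a periodic planar shear and the burning law is linear in the curvature. We study how far this slowdown extends. For the complete Markstein law, with curvature, strain and cutoff, it holds along the direction of every periodic planar shear flow. In each oblique direction we find all the stretch laws for which it holds: they are the concave power laws without strain. For the linear curvature law we also remove periodicity. A variational formula shows that the speed in a stationary ergodic shear flow is convex in the direction vector and strictly decreasing in the Markstein number, apart from one exceptional case, which we identify exactly. Finally, in dimensions three and higher we prove slowdown along the flow, for all Markstein numbers, under an explicit bound on the oscillation of the flow.
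\end{abstract}

\nit{\bf AMS Subject Classification:} 35B27, 70H20, 76M50, 80A25.

\medskip
\nit{\bf Key Words:} Flame speeds, flame stretch, nonlinear burning laws, random shear flows, variational formula.

\section{Introduction}

A wrinkled flame does not burn at the same rate everywhere. Its local speed $s_l$ drops where the front bulges into the fresh gas \cite{Mar} and where the flow stretches it. If a flat flame has speed one, the standard description of the two effects is (\cite{P}, \cite{XYR})
\begin{equation}\label{full}
s_l=\big(1-d\,\kappa+d\,\vec n\cdot DV\,\vec n\big)_+ .
\end{equation}
Here $d>0$ is the Markstein number, $V$ is the fluid velocity, $\vec n$ is the unit normal pointing to the unburnt side, and $\kappa=\operatorname{div}\vec n$. Writing the front as a level set of $G$, so that $\vec n=DG/|DG|$, gives the G-equation
$$
G_t+V(x)\cdot DG+s_l|DG|=0,\qquad G(x,0)=p\cdot x .
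$$
The turbulent flame speed is $\Hb_d(p)=-\lim_{t\to\infty}G(0,t)/t$.

Consider a planar shear flow $V=(v(y),0)$, where $y=x_2$, and let $p=(\gamma,\mu)$. If $\gamma=0$, the speed is $|\mu|$. Otherwise homogeneity and the reflection $x_1\to-x_1$ reduce the problem to $p=(1,\mu)$, which we assume unless stated otherwise. For $1$-periodic $v$ the inviscid speed is
\begin{equation}\label{H0}
\Hb_0(p)=\min\Big\{E\ge1+\sup v:\ \int_0^1\sqrt{(E-v)^2-1}\,dy\ge|\mu|\Big\}.
\end{equation}

For the law $s_l=1-d\kappa$ and smooth, periodic, non-constant $v$, Lyu, Xin and Yu \cite[Theorem 1.1]{LXY} proved that $\partial_d\Hb_d(p)<0$. When only the strain term is kept, monotonicity is due to Xin and Yu \cite{XY} for periodic flows and to Gao \cite{Gao} for random ones. Monotonicity for the complete law (\ref{full}) is posed as a problem in the introduction of \cite{XYR}, and we know of no earlier result on it. Experiments are also fitted with nonlinear laws such as $s_l=1/(1+d\kappa)$ and $s_l\log s_l=-d\kappa$ (see \cite{Chen}). So we ask:

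\medskip
\nit{\bf Q1:} {\it Which burning laws make the flame speed decrease with $d$ in every shear flow?}

\subsection{Slow-down under General Burning Laws}

By a {\it burning law} we mean a relation
$$
s_l=S\big(d(\kappa-r\,\vec n\cdot DV\,\vec n)\big),
$$
where $r\ge0$ and $S$ is smooth and positive on an open interval $I\ni0$, with $S'<0$, $S(0)=1$ and $S'(0)=-1$. The number $r$ is the ratio of the Markstein numbers for strain and for curvature. Let $w$ be $1$-periodic and write $\mu+w'=\tan\theta$ with $|\theta|<\pi/2$. Then $G=p\cdot x+w(y)-\Hb_d(p)t$ solves the G-equation exactly when
\begin{equation}\label{cell}
S\big(d\cos\theta\,(\theta'-rv'\sin\theta)\big)\sec\theta+v=\Hb_d(p),\qquad\int_0^1\tan\theta\,dy=\mu .
\end{equation}
We call $d$ {\it admissible} if (\ref{cell}) has a smooth periodic solution, with the argument of $S$ in $I$. The constant $\Hb_d(p)$ is then unique by the maximum principle. We will see that the admissible $d$ form an open set on which $\Hb_d(p)$ is smooth.

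\begin{theo}\label{main1}
Fix a burning law. Let $v$ range over smooth, non-constant, $1$-periodic functions, and $d$ over admissible values.

\smallskip
(1) {\bf (Along the flow).} If $S(k)=1-k$ and $\mu=0$, then for every $r\ge0$,
$$
\frac{\partial\Hb_d(p)}{\partial d}<0\quad\text{for all $v$ and $d$.}
$$

(2) {\bf (Oblique directions).} Fix any $\mu\ne0$. Then $\partial_d\Hb_d(p)\le0$ for all $v$ and $d$ if and only if
\begin{equation}\label{power}
r=0\quad\text{and}\quad S(k)=(1-bk)^{1/b}\ \text{ on $I$, for some $b\ge1$.}
\end{equation}
For these laws the derivative is strictly negative, for every $\mu\in\R$.

\smallskip
(3) We have $\Hb_d(p)\le\Hb_0(p)$ for all $v$, $\mu$ and $d$ if and only if $S(k)\le1-k$ on $I$. In that case $\Hb_d(p)<\Hb_0(p)$.
\end{theo}

The law of \cite{LXY} is thus the endpoint $b=1$ of the only possible family. Neither of the two nonlinear laws above is monotone. The second always gives a slower flame than the inviscid model, while the first can give a faster one. For (\ref{full}) the theorem answers the question of \cite{XYR} for planar shear flows, in every direction.

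\begin{cor}\label{cutoff}
Under the law (\ref{full}), the speed $\Hb_d(p)$ exists for every $d>0$ and every smooth, non-constant, periodic $v$, and $\max v\le\Hb_d(p)<\Hb_0(p)$. If $\mu=0$, it is non-increasing in $d$, with negative derivative as long as it exceeds $\max v$. For each $\mu\ne0$ there is a $v$ for which it is strictly increasing on an interval of $d$.
\end{cor}

As in \cite{LXY}, we differentiate the cell problem in $d$. The resulting integral inequalities are proved with Lyapunov functions for the adjoint equation. The converse statements come from treating $s_l$ as a control. We do not classify the nonlinear laws that are monotone in the single direction $\mu=0$.

\subsection{Slow-down in Random Flows}

We now return to the law $s_l=1-d\kappa$ of \cite{LXY}, without cutoff.

\medskip
\nit{\bf Q2:} {\it Does strict slowdown survive without periodicity?}
\medskip

Let $v(y,\omega)$ be a non-constant stationary ergodic process such that $|v|$ and its Lipschitz constant have a deterministic bound. Define $\Hb_0$ by (\ref{H0}), with the expectation $\Ex$ in place of the integral. Call $h$ a {\it plateau height} if, for every $\epsilon>0$, there are arbitrarily long intervals on which $|v-h|<\epsilon$. Let $h_*$ be the supremum of the plateau heights ($-\infty$ if there are none), and let
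$$
v^*=\lim_{L\to\infty}\ \sup_{y}\frac1L\int_y^{y+L}v .
$$
These numbers are almost surely constant, and $h_*\le v^*$. For $m>1$ and $\xi\in\R$, set
$$
R(m,\xi)=\max_{|\theta|<\pi/2}\Big\{\tan\theta-m\sec\theta+\sqrt{m^2-1}-\xi\Big(\theta-\arcsin\frac1m\Big)\Big\}.
$$

\begin{theo}\label{main2}
For every $d>0$, the speed $\Hb_d(p)$ exists almost surely and is deterministic. Moreover:

\smallskip
(1) $\Hb_d(p)$ is non-increasing in $d$ and is at least $1+h_*$. For $d_1<d_2$,
$$
\Hb_{d_2}(p)<\Hb_{d_1}(p)\quad\text{if and only if}\quad\Hb_{d_1}(p)>1+h_* .
$$

(2) If $E>\min_\mu\Hb_d(1,\mu)$, then $\{\mu:\Hb_d(1,\mu)\le E\}=[\mu_-,\mu_+]$, where
\begin{equation}\label{var}
\pm\mu_\pm=\min_m\ \Ex\Big[(E-v)m-\sqrt{m^2-1}+R(m,\pm d\,m')\Big].
\end{equation}
The minimum is over uniformly bounded, uniformly Lipschitz stationary processes with $\inf m>1$. The function $\Hb_d$ is convex on $\R^2$.

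\smallskip
(3) $\lim_{d\to0^+}\Hb_d(p)=\Hb_0(p)$, and $\lim_{d\to\infty}\Hb_d(p)=\max\{|p|+\Ex v,\ 1+v^*\}$.
\end{theo}

A non-constant periodic or almost periodic flow has no plateau, so its slowdown is always strict. The exception in (1) does occur. If $v$ is a randomly shifted linear interpolation of bounded i.i.d.\ variables, then $h_*=\sup v$, and $\Hb_d(1,0)=1+\sup v$ for every $d$.

Formula (\ref{var}) is an analogue of the Donsker--Varadhan formula \cite{DV}, although the equation here is not convex. The use of stationary solutions of an ODE, and the gluing of two of them, come from one-dimensional stochastic homogenization of semilinear equations (\cite{Y}, \cite{D}, \cite{KY}). Plateaus appear in that theory through the hill condition.

\subsection{Slow-down in High Dimensions}

\nit{\bf Q3:} {\it Is there slowdown when the flow depends on several transverse variables?}
\medskip

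Let $V=(v(y),0)$ on $\R\times\R^n$, where $n\ge2$ and $v$ is smooth and $\mathbb Z^n$-periodic. For $s_l=1-d\kappa$ and $p=e_1$, the cell problem is
\begin{equation}\label{celln}
W\Big(1-d\operatorname{div}\frac{Dw}W\Big)+v=\Hb_d(e_1),\qquad W=\sqrt{1+|Dw|^2}.
\end{equation}
It has a smooth periodic solution for exactly one constant $\Hb_d(e_1)$; see \cite{LS} and \cite[Section 3]{MMTXY}. The three-dimensional question is raised in \cite{MMTXY}, where $\Hb_d(e_1)<\Hb_0(e_1)$ is noted. We compare any two Markstein numbers.

\begin{theo}\label{main3}
If $0<\max v-\min v\le1/\sqrt n$, then $\partial_d\Hb_d(e_1)<0$ for all $d>0$. Also $s_l>0$ on the front, so the same holds for the law $(1-d\kappa)_+$.
\end{theo}

The hypothesis involves no derivative of $v$. Unlike the first two theorems, this one is not claimed to be sharp, and it says nothing about stronger flows or oblique directions. Sections 2, 3 and 4 prove the three theorems in turn.

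\section{Proof of Theorem \ref{main1}}

Integrals without limits are over one period. Let $K=S^{-1}$, so that $K(1)=0$ and $K'(1)=-1$. Put
$$
E=\Hb_d(p),\qquad g=E-v,\qquad s=g\cos\theta,\qquad F=K(s)\sec\theta,\qquad\beta=\sec\theta\tan\theta .
$$
Then $s$ is the local burning speed, and (\ref{cell}) reads
\begin{equation}\label{ode}
d\,(\theta'+rg'\sin\theta)=F .
\end{equation}
Set $a=(K(s)-sK'(s))\beta-rdg'\cos\theta$.

\begin{lem}\label{adjoint}
There are $c\in\{-1,0,1\}$ and a positive periodic $m$ with
\begin{equation}\label{adj}
d\,m'+am=c\sec^2\theta .
\end{equation}
The admissible set is open, $E$ is smooth in $d$, and for any such pair $(c,m)$,
\begin{equation}\label{der}
d\,\frac{\partial E}{\partial d}\int m|K'(s)|=-\int mF .
\end{equation}
\end{lem}

\nit Proof: Let $c$ be the sign of $\int a$. If $c=0$, take $m=\exp(-\frac1d\int_0^ya)$. Otherwise integrate $\frac1d\sec^2\theta(x)\exp(-\frac1d\int_x^ya)$ over $x<y$ if $c=1$, and over $x>y$ if $c=-1$.

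The linearization of (\ref{ode}) and of the constraint with respect to $(\theta,E)$ is
$$
(\phi,e)\mapsto\Big(d\phi'-a\phi-K'(s)e,\ \int\phi\sec^2\theta\Big).
$$
If $(\phi,e)$ is in the kernel, testing with $m$ gives $e=0$. Then $\phi$ has one sign, so $\phi=0$. The operator is Fredholm of index zero, so the implicit function theorem applies. The derivative of $(\theta,E)$ in $d$ is mapped to $(-F/d,0)$, and testing with $m$ gives (\ref{der}). \qed

Let $\rho=m\sin\theta$. The terms with $g'$ cancel when (\ref{ode}) and (\ref{adj}) are combined, and we get
\begin{equation}\label{rho}
d\,\rho'=\beta(c-\rho)+\nu\,mF,\qquad\nu=\cos\theta+(B(s)-1)\sin\theta\tan\theta .
\end{equation}
Here $B(s)=(1+sK'(s))/K(s)$, which is smooth on $S(I)$. Where $\theta\ne0$, we also set
\begin{equation}\label{zeta}
\zeta=\log|\tan(\theta/2)|+rg,\qquad\text{so that}\qquad d\,\zeta'=\frac F{\sin\theta},\quad mF=d\,\rho\,\zeta' .
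\end{equation}
The reflection $(\theta(y),v(y),m(y))\to(-\theta(-y),v(-y),m(-y))$ preserves the equations and reverses the signs of $\mu$ and $c$. Note that $\theta\equiv0$ would force $g\equiv1$, which is excluded.

\medskip
\nit{\bf Part (1).} By reflection we may assume that $c\ge0$. Since $\int\tan\theta=0$, the claim follows from (\ref{der}) and Lemma \ref{key1} below.

\medskip
\nit{\bf Sufficiency in (2).} For the laws (\ref{power}) we have $K=(1-s^b)/b$ and $B\equiv b\ge1$. A constant $\theta$ would force $s\equiv1$ and hence constant $v$. So (\ref{der}) and Lemma \ref{key2} below give $\partial_dE<0$.

\medskip
\nit{\bf Sufficiency in (3).} The hypothesis says that $K(s)\le1-s$, so $F\le\sec\theta-g$. If $\min g<1$, then $E<1+\max v\le\Hb_0(p)$.

Suppose that $g\ge1$. Then $\theta'\le C|\theta|$. If $\theta(y_0)=0$, Gronwall's inequality gives $\theta\le0$ to the right of $y_0$ and $\theta\ge0$ to the left, so $\theta\equiv0$. Hence $\theta$ has no zero, and we may assume that $\theta>0$. From $\int\zeta'=0$ we get $\int(\sec\theta-g)/\sin\theta\ge0$. Therefore
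$$
\mu=\int\tan\theta\ge\int\frac{g-\cos\theta}{\sin\theta}\ge\int\sqrt{g^2-1},
$$
the last step by Cauchy--Schwarz. Equality there requires $s\equiv1$. In that case $\zeta=\log\tan(\theta/2)+r\sec\theta$ is constant, and so are $\theta$ and $v$. Thus the inequality is strict, and $E<\Hb_0(p)$.

\medskip
The two necessity statements are proved in Section \ref{converse}.

\subsection{The Key Inequalities}

\begin{lem}\label{key1}
Suppose that $K(s)=1-s$, $g\ge0$, $c\in\{0,1\}$ and $\theta\not\equiv0$. Then
$$
\int mF+c\int\tan\theta>0 .
$$
\end{lem}

\nit Proof: Here $F=\sec\theta-g$ and $\nu=\cos\theta$. Define a smooth periodic function $\alpha(y)\in(-\pi/2,\pi/2)$ by
$$
e^{r\sec\alpha}\tan(\alpha/2)=e^{rg}\tan(\theta/2).
$$
It has the sign of $\theta$, and $\alpha=\theta$ if $r=0$. If $|\theta|>|\alpha|$, then $g<\sec\alpha<\sec\theta$. If $|\theta|<|\alpha|$, both inequalities are reversed. Hence
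$$
\mathcal D:=(\cos\alpha-\cos\theta)\,mF\ge0 .
$$
Introduce
$$
Z(\alpha)=\log|\tan(\alpha/2)|+r\sec\alpha,\quad Q(\alpha)=\sin\alpha\sec^r\alpha,\quad P(\alpha)=\int_0^\alpha(1+r\tan^2t)\sec^rt\,dt .
$$
Then $\zeta=Z(\alpha)$, $Q'=QZ'\cos\alpha$ and $P'=QZ'$. The function $M=\rho/Q(\alpha)$ extends smoothly and positively across the zeros of $\theta$. By (\ref{rho}) and (\ref{zeta}), where $\theta\ne0$,
\begin{equation}\label{M}
-d\,Q(\alpha)M'=\beta(\rho-c)+\mathcal D,\qquad mF=d\,M\,\big(P(\alpha)\big)' .
\end{equation}
It suffices to find a periodic $C^1$ function $\Phi$ with
\begin{equation}\label{lyap}
mF-d\,\Phi'+c\tan\theta\ge0,\quad\text{strictly where $\theta\ne0$.}
\end{equation}

If $c=0$, take $\Phi=MP(\alpha)$. Then $mF-d\Phi'=(P/Q)(\beta\rho+\mathcal D)>0$ where $\theta\ne0$.

If $c=1$, take
$$
\Phi=\begin{cases}
MP(\alpha)-\log M+r-\log2&\text{if }\rho\le0,\\
\rho-\log\rho+Z(\alpha)&\text{if }0<\rho\le1,\\
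1+Z(\alpha_1)+M\big(P(\alpha)-P(\alpha_1)\big)&\text{if }\rho>1,
\end{cases}
$$
where $\alpha_1\in(0,\alpha)$ is defined by $Q(\alpha_1)=1/M$. In the third region $\Phi_M=P(\alpha)-P(\alpha_1)$ and $\Phi_\alpha=MP'(\alpha)$.

This is a $C^1$ function of $(M,\alpha)$. Indeed, $Z-\log|Q|$ is smooth and even, with value $r-\log2$ at $0$. So at $\alpha=0$ the first two expressions agree, and both have gradient $(-1/M,M)$. At $\rho=1$ the last two equal $1+Z(\alpha)$, and both have gradient $(0,Z'(\alpha))$.

For $\rho<0$ we have $\beta<0$, and (\ref{M}) gives
$$
mF-d\Phi'=\Big(\frac PQ+\frac1{|\rho|}\Big)\big(|\beta|(1+|\rho|)+\mathcal D\big)>|\beta|\ge|\tan\theta| .
$$
For $0<\rho\le1$, (\ref{rho}) and (\ref{zeta}) give
$$
mF-d\Phi'=\frac{\beta(1-\rho)^2}\rho-(1-\rho)\tan\frac\theta2\,(\sec\theta-g)\ge-\tan\frac\theta2\sec\theta>-\tan\theta .
$$
This is where $g\ge0$ is used. For $\rho>1$,
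$$
mF-d\Phi'=\frac{P(\alpha)-P(\alpha_1)}{Q(\alpha)}\big(\beta(\rho-1)+\mathcal D\big)>0 .
$$

So for both values of $c$, (\ref{lyap}) holds on $\{\theta\ne0\}$, and by continuity on its closure. On an interval where $\theta\equiv0$ we have $F=0$, $g=1$, $M=m$ and $-d\Phi'=c/m\ge0$. \qed

\begin{lem}\label{key2}
Suppose that $r=0$, $B\equiv b\in\R$ and $\theta$ is not constant. If $1+(b-1)\tan^2\theta$ never vanishes, then $\int mF$ is nonzero and has the same sign.
\end{lem}

\nit Proof: Let
$$
q(\theta)=\sin\theta\sec^{b-1}\theta,\qquad A(\theta)=\int_0^\theta\sec^{b-1}t\,dt,\qquad N=m\cos^{b-1}\theta .
$$
Then $q'=(1+(b-1)\tan^2\theta)\sec^{b-2}\theta$, so $q$ is strictly monotone on the range of $\theta$. Since $F=d\theta'$ and $a=\beta-(b-1)d\theta'\tan\theta$, equation (\ref{adj}) becomes
\begin{equation}\label{N}
d\,N'=\big(c-Nq(\theta)\big)\sec^{3-b}\theta .
\end{equation}
At the extrema of $N$ we have $c/N=q(\theta)$. Hence $\theta_*=q^{-1}(c/N)$ is defined everywhere and takes values in the range of $\theta$. As $\theta_*$ is a function of $N$, we have $\int N'A(\theta_*)=0$. Therefore
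\begin{align*}
\int mF=d\int N\big(A(\theta)\big)'&=-d\int N'\big(A(\theta)-A(\theta_*)\big)\\
&=\int N\big(q(\theta)-q(\theta_*)\big)\big(A(\theta)-A(\theta_*)\big)\sec^{3-b}\theta .
\end{align*}
The last integral has the sign of $q'$ unless $\theta\equiv\theta_*$. In that case $N'=0$, and $\theta$ is constant. \qed

Lemmas \ref{adjoint} and \ref{key2} do not use $s>0$ when $b=1$. They therefore also give a short proof of the inequality $\partial_d\Hb_d<0$ of \cite{LXY}, for all $d>0$.

\subsection{Flows that Accelerate the Flame}\label{converse}

We work with $d=1$ and an arbitrary period $T$. After rescaling $y$, this is the same as period $1$ and $d=1/T$.

Let $\mathcal Z=\R$ if $r>0$, and $\mathcal Z=(-\infty,0)$ if $r=0$. For $(\zeta,s)\in\mathcal Z\times S(I)$, the equation
$$
\zeta=\log\tan(\theta/2)+rs\sec\theta
$$
has a unique root $\theta\in(0,\pi/2)$. So $\theta$, $\beta$, $\nu$ and $f=K(s)/(\sin\theta\cos\theta)$ are smooth functions of $(\zeta,s)$, and $f$ has the sign of $1-s$. Equations (\ref{zeta}) and (\ref{rho}) with $c=1$ become a system with control $s(y)$:
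\begin{equation}\label{control}
\zeta'=f,\qquad\rho'=\beta(1-\rho)+\nu\rho f .
\end{equation}
A smooth periodic pair $(s,\zeta)$ solving the first equation gives a solution of (\ref{cell}), with $v=-s\sec\theta$, $E=0$, and $\mu$ equal to the mean of $\tan\theta$.

Call a smooth periodic solution $(s,\zeta,\rho)$ of (\ref{control}) an {\it accelerating loop} if $\rho>0$, $\int\rho\zeta'<0$, and $s=1$ on some interval. By (\ref{der}), such a loop gives a flow with $\partial_d\Hb_d>0$. This flow is necessarily non-constant.

\medskip
\nit{\bf Necessity in (2).} Assume that (\ref{power}) fails.

\medskip
\nit{\bf Step 1:} {\it If $\nu(\zeta_0,\cdot)$ is not constant for some $\zeta_0$, there is an accelerating loop.}

Choose $s_1<1<s_2$ with $\nu(\zeta_0,s_1)\ne\nu(\zeta_0,s_2)$, and let $s_3=1$. Let $X_i$ be the vector field (\ref{control}) with $s=s_i$, and index its coefficients by $i$. At $(\zeta_0,\rho)$,
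$$
\frac{X_1}{f_1}+\frac{X_2}{|f_2|}=\big(0,\ \rho(\nu_1-\nu_2)+O(|1-\rho|)\big),\qquad X_3=\big(0,\ \beta_3(1-\rho)\big).
$$
Take $\rho_0$ close to $1$, with $\rho_0-1$ of the same sign as $\nu_1-\nu_2$. At $(\zeta_0,\rho_0)$ the vectors $X_1,X_3$ are then independent, and $\sum t_iX_i=0$ for some $t_1,t_2,t_3>0$.

Starting from this point, apply the controls $s_i$ for times $\epsilon t_i$, either in the order $3,1,2$ or in the order $3,2,1$. Smooth each switch, including the final return to $s_3$, over a time $\epsilon^2$. The total displacement divided by $\epsilon$ is continuous in $(t_1,t_3)$. As $\epsilon\to0$, it converges locally uniformly to the invertible affine map $(t_1,t_3)\mapsto\sum t_iX_i(\zeta_0,\rho_0)$. By Brouwer's theorem the orbit closes after $t_1$ and $t_3$ are changed by $o(1)$.

Magnified by $1/\epsilon$, the closed orbit has bounded length and converges to a nondegenerate triangle. So $\epsilon^{-2}\int\rho\zeta'$ tends to the signed area of that triangle. The two orders give opposite orientations, and one of them yields an accelerating loop.

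\medskip
\nit{\bf Step 2:} {\it If $\nu$ is a function of $\zeta$ alone, there is again an accelerating loop.}

In the variables $(\theta,s)$ we have $\nu_\theta\zeta_s=\nu_s\zeta_\theta$. After division by $\tan\theta$, this reads
$$
r\big(2B-3+(B-1)\tan^2\theta\big)=B'\,(1+rs\tan^2\theta).
$$
So $B'=r(2B-3)$ and $r(B-1)=rsB'$. If $r>0$, the second equation gives $B=1+\lambda s$ for a constant $\lambda$. The first then gives $\lambda=r(2\lambda s-1)$ for all $s$, which is impossible.

Hence $r=0$ and $B$ is a constant $b$. Solving $sK'=bK-1$ gives $K=(1-s^b)/b$, or $K=-\log s$ if $b=0$. Since (\ref{power}) fails, $b<1$.

Choose a smooth, non-constant, periodic $\theta$ that is constant on some interval and so close to $\pi/2$ that $1+(b-1)\tan^2\theta<0$. Stretch its period until $\theta'\cos\theta\in I$, and put $s=S(\theta'\cos\theta)$. Evaluating (\ref{N}) at an extremum of $N$ shows that $c=1$. By Lemma \ref{key2}, $\int\rho\zeta'<0$.

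\medskip
\nit{\bf Step 3:} {\it The direction can be prescribed.}

By reflection let $\mu>0$. Take an accelerating loop, with mean slope $\mu_0$ and $\int\rho\zeta'=-\delta<0$. Start it in the interior of an interval where $s=1$. If $\mu=\mu_0$, we are done. Otherwise choose $\zeta_1$ so that $\mu$ lies strictly between $\mu_0$ and $\mu_1=\tan\theta(\zeta_1,1)$. This is possible because $\mu_1$ can be any positive number.

Form a new periodic control. Run the loop $k$ times, steer $\zeta$ to $\zeta_1$, rest there with $s=1$ for a time $\tau\ge0$, and steer back. Since $f$ has the sign of $1-s$, the two steering controls can be fixed, smooth, and equal to $1$ near their ends.

The equation for $\rho$ is linear and preserves positivity. One turn of the loop multiplies the difference of two solutions by $\exp(-\int\beta/\rho)<1$, where $\rho$ is the solution on the loop. During the rest, $\rho$ moves monotonically toward $1$. So for large $k$ the period map is an affine contraction with a positive fixed point, bounded independently of $k$ and $\tau$. The deviations from the original loop are summable over the $k$ turns, and $\zeta'=0$ during the rest. Hence
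$$
\int\rho\zeta'=-k\delta+O(1)<0
$$
for large $k$, uniformly in $\tau$. As $\tau$ runs from $0$ to $\infty$, the mean slope moves continuously from $\mu_0+O(1/k)$ to $\mu_1$. So it takes the value $\mu$.

\medskip
\nit{\bf Necessity in (3).} Suppose that $K(s)>1-s$ for some $s$. Since $(1-s)/K(s)\to1$ as $s\to1$, there are $s_1<1<s_2$ with
$$
\frac{1-s_1}{K(s_1)}<\frac{1-s_2}{K(s_2)} .
$$
As $\zeta\uparrow\sup\mathcal Z$, we have $\theta\to\pi/2$ and $g=s\sec\theta\to\infty$, uniformly for $s\in[s_1,s_2]$. Hence
$$
\sum_{i=1}^2\frac{\tan\theta-\sqrt{g^2-1}}{|f|}\bigg|_{s=s_i}\longrightarrow\frac{1-s_1}{K(s_1)}-\frac{1-s_2}{K(s_2)}<0 .
$$
Take a compact interval of $\zeta$ on which this sum is negative and $g>1$ for all $s\in[s_1,s_2]$. Cross it upward with $s=s_1$ and downward with $s=s_2$. Then $\int(\tan\theta-\sqrt{g^2-1})<0$. This persists if we smooth the switches and adjust one duration to close the orbit. The resulting flow has $\min g>1$, and $\mu$ is positive and smaller than the mean of $\sqrt{g^2-1}$. By (\ref{H0}), $\Hb_0(p)<E$. The proof of Theorem \ref{main1} is complete. \qed

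\subsection{The Law with Cutoff}

\nit{\bf Proof of Corollary \ref{cutoff}.} For smooth periodic $h$, consider
\begin{equation}\label{aux}
\sec\theta-d(\theta'-v'\sin\theta)+h=E,\qquad\int\tan\theta=\mu .
\end{equation}
Evaluation at the extrema of $w$ bounds $E$, and evaluation at the extrema of $\theta$ then bounds $\sec\theta$. The linearization is invertible as in Lemma \ref{adjoint}. So the continuity method along $(tv,th)$ solves (\ref{aux}). The constant $E[h]$ is unique and depends continuously on $h$ and $d$. Integration gives $E[h]\ge\int h-d\|v'\|_\infty$.

We claim that the speed for (\ref{full}) is $\max\{E[v],\max v\}$. If $E[v]\ge\max v$, the solution of (\ref{aux}) with $h=v$ has $s\ge0$, and the cutoff is inactive. Otherwise, given $\epsilon>0$, take a smooth periodic $\chi\ge0$, $\chi\not\equiv0$, supported in $\{v>\max v-\epsilon\}$. There is $\lambda>0$ with $E[v+\lambda\chi]=\max v$. For the corresponding $\theta$,
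$$
\big(\sec\theta-d(\theta'-v'\sin\theta)\big)_++v=\max\{\max v-\lambda\chi,\ v\}\in[\max v-\epsilon,\ \max v].
$$
Comparison with these smooth approximate traveling fronts proves the claim.

Finally, $E[v]>\max v$ holds exactly when $d$ is admissible for $r=1$ and $S(k)=1-k$ on $(-\infty,1)$. Outside this open set of $d$ the speed equals $\max v$. The assertions now follow from Theorem \ref{main1} and continuity in $d$. \qed

\section{Proof of Theorem \ref{main2}}

We have $G=x_1+u(y,t)$, where
\begin{equation}\label{par}
u_t-d(\arctan u_y)_y+\sqrt{1+u_y^2}+v=0,\qquad u(y,0)=\mu y .
\end{equation}
We use the standard facts that (\ref{par}) has a classical solution with $u_y$ bounded on bounded time intervals, and that the comparison principle holds \cite{LSU}. Comparison with time translates gives $|u_t|\le|p|+\|v\|_\infty$.

A {\it subsolution of level $E$} is a locally Lipschitz function $\theta:\R\to(-\pi/2,\pi/2)$ with
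\begin{equation}\label{sub}
d\,\theta'\ge\sec\theta+v-E\quad\text{a.e.}
\end{equation}
It is a {\it solution} if equality holds. Every subsolution satisfies
\begin{equation}\label{bound}
|\theta|\le\bar\theta,\qquad\text{where }\sec\bar\theta=E+\|v\|_\infty .
\end{equation}
Otherwise it would reach $\pi/2$ forward, or $-\pi/2$ backward, within a finite distance.

Let $E_*=E_*(d)$ be the infimum of the levels of subsolutions. It is translation invariant, and hence almost surely constant. Integrating (\ref{sub}) over long intervals, and testing with $\theta=0$, we find
\begin{equation}\label{Estar}
1+v^*\le E_*\le1+\sup v .
\end{equation}

\begin{lem}\label{extremal}
There is a solution of level $E_*$. For $E>E_*$ there are a largest subsolution $\theta_+$ and a smallest one $\theta_-$, and both are stationary solutions. The numbers $\mu_\pm(E,d)=\Ex\tan\theta_\pm$ satisfy (\ref{var}). The functions $\pm\mu_\pm$ are concave and strictly increasing in $E$, and tend to $\infty$.
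\end{lem}

\nit Proof: By reflection it suffices to treat $\theta_+$. Solve the ODE backward from $\theta(k)=\bar\theta$. By ODE comparison the solution stays below $\bar\theta$ and above every subsolution. As $k\to\infty$, these solutions decrease to a solution $\theta_+$ on $\R$, which is the largest subsolution. It is stationary by uniqueness. As $E\downarrow E_*$, it decreases to a solution $\theta_0$ of level $E_*$.

Adding a small constant to a solution gives a subsolution of a slightly higher level. Hence $\mu_+$ is strictly increasing in $E$, and $z=\theta_+-\theta_0\ge\epsilon$ for a deterministic $\epsilon>0$. Constant subsolutions show that $\mu_+\to\infty$.

Let $m$ be as in (\ref{var}) and write $\theta=\theta_+$. Derivatives of bounded Lipschitz stationary processes have mean zero. So $\Ex[(m\theta)']=0$ and $\Ex[m'\arcsin(1/m)]=0$. With the ODE, this gives
$$
\mu_+=\Ex\Big[(E-v)m+\tan\theta-m\sec\theta-d\,m'\Big(\theta-\arcsin\frac1m\Big)\Big].
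$$
Thus $\mu_+$ is at most the expectation in (\ref{var}).

The $\theta$-derivative of the expression maximized in $R$ is $(1-m\sin\theta-\xi\cos^2\theta)\sec^2\theta$. The bracket is a polynomial of degree at most two in $\sin\theta$, positive at $-1$ and negative at $1$. So there is exactly one critical point, and it is the maximum. Equality in (\ref{var}) therefore holds if
\begin{equation}\label{madj}
d\,m'+\beta m=\sec^2\theta,\qquad\beta=\sec\theta\tan\theta .
\end{equation}

By convexity of the secant, $d\,z'\le\beta z-(E-E_*)$. Dividing by $z\in[\epsilon,\pi]$ gives
$$
\int_x^y\beta\ge\frac{E-E_*}\pi(y-x)-d\log\frac\pi\epsilon\qquad\text{for }x<y .
$$
Hence
$$
m(y)=\frac1d\int_{-\infty}^y\sec^2\theta(x)\exp\Big(-\frac1d\int_x^y\beta\Big)dx
$$
is a bounded stationary solution of (\ref{madj}). Since $\sec^2\theta\ge\beta/\sin\bar\theta$, we have $m\ge1/\sin\bar\theta>1$. This proves (\ref{var}). As a minimum of affine functions of $E$, $\mu_+$ is concave. \qed

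\begin{lem}\label{mono}
Let $d_1<d_2$. Then $E_*(d_2)\le E_*(d_1)$, and equality implies $E_*(d_1)=1+h_*$. For $E>E_*(d_1)$,
$$
\mu_-(E,d_2)<\mu_-(E,d_1)<\mu_+(E,d_1)<\mu_+(E,d_2).
$$
\end{lem}

\nit Proof: Put $t=d_1/d_2$. Let $\theta$ be a solution for $d_1$ of level $E_1=E_*(d_1)$. Then
$$
d_2(t\theta)'=\sec(t\theta)+v-E_1+\psi,\qquad\psi=\sec\theta-\sec(t\theta)\ge0 .
$$
So $E_*(d_2)\le E_1$.

Suppose there are $L,\delta>0$ such that $\max|\theta|\ge\delta$ on every interval of length $L$. As $\theta$ is Lipschitz, the integral of $\psi$ over such an interval has a positive lower bound. On each interval $[kL,(k+1)L]$, solve
$$
d_2\eta'-\sec(t\theta)\tan(t\theta)\,\eta=1-\lambda_k\psi,\qquad\eta(kL)=\eta((k+1)L)=0 .
$$
Variation of constants determines $\lambda_k>0$ and shows that $\lambda_k$ and $\eta$ are bounded uniformly in $k$. For $\vartheta=t\theta+\epsilon\eta$ and small $\epsilon$,
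$$
d_2\vartheta'-\sec\vartheta-v+E_1=\epsilon+(1-\epsilon\lambda_k)\psi+O(\epsilon^2)\ge\epsilon/2 .
$$
Hence $E_*(d_2)<E_1$.

If $E_*(d_2)=E_1$, there must therefore be intervals of length tending to infinity on which $\theta\to0$ uniformly. Since $\theta'$ is Lipschitz, also $\theta'\to0$ uniformly on them, and so $v\to E_1-1$. Thus $E_1\le1+h_*$. The reverse inequality follows from (\ref{Estar}).

For the last assertion, $R(m,\cdot)$ is convex and vanishes at $0$. It is positive elsewhere, because for $\xi\ne0$ the point $\theta=\arcsin(1/m)$ gives the value zero and is not critical. Let $m$ be the minimizer (\ref{madj}) for $d_2$. Using it as a competitor for $d_1$ gives
$$
\mu_+(E,d_1)\le\mu_+(E,d_2)-(1-t)\,\Ex R(m,d_2m').
$$
If $m'\equiv0$, then $\sin\theta_+=1/m$ is constant, and so is $v$. Hence the last expectation is positive. The proof for $\mu_-$ is the same, and $\mu_-<\mu_+$ because $\theta_-<\theta_0<\theta_+$. \qed

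\nit{\bf Proof of Theorem \ref{main2}.}

\medskip
\nit{\bf Step 1:} We show that, almost surely,
\begin{equation}\label{speed}
-\lim_{t\to\infty}\frac{u(0,t)}t=\inf\{E>E_*:\ \mu_-(E)<\mu<\mu_+(E)\}.
\end{equation}

Let $E$ belong to the set on the right. Take a smooth $\chi:\R\to[0,1]$, equal to $1$ near $-\infty$ and to $0$ near $+\infty$, with $\pi d|\chi'|\le\epsilon$. By convexity, $\theta=\chi\theta_++(1-\chi)\theta_-$ is a subsolution of level $E+\epsilon$. By the ergodic theorem, $U(y)=\int_0^y\tan\theta\le\mu y+C(\omega)$. Comparison gives $u\ge U-C(\omega)-(E+\epsilon)t$. This proves the upper bound on the speed.

Next, $\theta=\arctan u_y$ satisfies $d\theta_y=\sec\theta+v+u_t$. By the bound on $u_t$ and (\ref{bound}), $u_y$ and $\theta_y$ are bounded uniformly in time. By Jensen's inequality, the average $\theta^T$ of $\theta$ over $0\le t\le T$ satisfies
$$
d\,\theta^T_y\ge\sec\theta^T+v+\frac{u(y,T)-\mu y}T .
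$$
Along a suitable sequence, $\theta^T$ converges locally uniformly to a subsolution of level $\liminf_{T\to\infty}(-u(0,T)/T)$. So this lower limit is at least $E_*$.

It remains to treat the case where the infimum in (\ref{speed}) is a number $E>E_*$. By continuity, $\mu=\mu_\pm(E)$ for one of the signs, and $U=\int_0^y\tan\theta_\pm=\mu y+o(|y|)$. For small $\delta$, the function
$$
U+\delta\sqrt{1+y^2}-(E-C\delta)t+C_\delta(\omega)
$$
is a supersolution of (\ref{par}) that lies above $\mu y$ at $t=0$. Letting $\delta\to0$ proves (\ref{speed}).

\medskip
\nit{\bf Step 2:} Proof of (2). The intervals $[\mu_-(E),\mu_+(E)]$ are strictly nested. So (\ref{speed}) shows that $\min_\mu\Hb_d(1,\mu)=E_*$ and that these intervals are the sublevel sets. Since $\pm\mu_\pm$ are concave, $\Hb_d(1,\cdot)$ is convex.

Jensen's inequality gives $\sqrt{1+\mu_\pm^2}\le\Ex\sec\theta_\pm=E-\Ex v$. Together with comparison with planes, this yields, for all $p=(\gamma,\mu)$,
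\begin{equation}\label{jensen}
|p|+\gamma\,\Ex v\le\Hb_d(p)\le|p|+|\gamma|\,\|v\|_\infty .
\end{equation}
By homogeneity and (\ref{jensen}), $\Hb_d$ is continuous and convex on each of the half-planes $\pm\gamma\ge0$. By (\ref{jensen}) it also has a supporting linear function at every point of the line $\gamma=0$. Hence it is convex on $\R^2$.

\medskip
\nit{\bf Step 3:} Proof of (1). Monotonicity and the lower bound follow from (\ref{speed}), Lemma \ref{mono} and (\ref{Estar}). Suppose that $\Hb_{d_1}(p)=\Hb_{d_2}(p)=E$. We must show that $E=1+h_*$.

Solutions have bounded derivatives, so $E_*(d)\le E_*(d_2)+C|d-d_2|$. If $E>E_*(d_2)$, then $E>E_*(d)$ for some $d\in(d_1,d_2)$, and $\Hb_d(p)=E$. By Lemma \ref{mono}, $\mu$ then lies in the open interval $(\mu_-(E,d_2),\mu_+(E,d_2))$. This forces $\Hb_{d_2}(p)<E$, a contradiction. Hence $E=E_*(d_2)\le E_*(d_1)\le E$, and Lemma \ref{mono} gives $E=1+h_*$.

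\medskip
\nit{\bf Step 4:} Proof of (3). Let $E>1+\sup v$ and $g=E-v$. Since $R\ge0$ and $mg-\sqrt{m^2-1}\ge\sqrt{g^2-1}$,
\begin{equation}\label{lower}
\pm\mu_\pm(E,d)\ge\Ex\sqrt{g^2-1}.
\end{equation}
The competitor $m=g/\sqrt{g^2-1}$ shows that equality holds in the limit $d\to0$. Integrating (\ref{sub}) over a fixed interval on which $v>\sup v-\epsilon$ shows that $E_*(d)\to1+\sup v$. So (\ref{speed}) gives $\Hb_d\to\Hb_0$.

For $d\to\infty$, the lower bound follows from (\ref{Estar}) and (\ref{jensen}). Let $E>\max\{|p|+\Ex v,1+v^*\}$ and $v_L(y)=\frac1L\int_y^{y+L}v$. By the ergodic theorem we can fix $L$ so large that
$$
E>1+\sup v_L\qquad\text{and}\qquad\Ex\sqrt{(E-v_L)^2-1}>|\mu| .
$$
We have $v-v_L=\Psi'$ for the bounded stationary process $\Psi(y)=-\int_0^L(1-x/L)v(y+x)\,dx$. Let $\theta_\pm$ be the extremal solutions of level $E$ for $v_L$. By (\ref{bound}) they stay away from $\pm\pi/2$, uniformly in $d$. So $\theta_\pm+\Psi/d$ are subsolutions for $v$ of level $E+O(1/d)$, and their mean slopes differ from those of $\theta_\pm$ by $O(1/d)$. By (\ref{lower}) for $v_L$ and by (\ref{speed}), $\Hb_d(p)\le E+O(1/d)$. \qed

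\section{Proof of Theorem \ref{main3}}

Write $E=\Hb_d(e_1)$, $g=E-v$, $g_0=\min g$, $g_1=\max g$ and $\omega=g_1-g_0\le1/\sqrt n$. Evaluating (\ref{celln}) at the extrema of $w$ gives $g_0\le1\le g_1$. Hence $g_0\ge1-\omega>0$ and $s_l=g/W>0$.

We first need a gradient bound that is independent of $d$ and of $Dv$. It is obtained by the two-point maximum principle (\cite{IL}, \cite{AC}).

\begin{lem}\label{grad}
$W\le4g_1$.
\end{lem}

\nit Proof: After rescaling we may assume that $d=1$, with a different period. The equation is then
$$
\Delta w-\frac{D^2w\,Dw\cdot Dw}{W^2}=W-g .
$$
Define $\vartheta_\infty\in(0,\pi/2)$ by $\sec\vartheta_\infty=2g_1$, and set
$$
\vartheta(\ell)=\vartheta_\infty+\frac14\int_\ell^\infty\Big(\omega-\frac{g_1t}{2(n-1)}\Big)_+dt,\qquad\varphi(\ell)=\int_0^\ell\tan\vartheta .
$$
Then $\vartheta(0)-\vartheta_\infty=(n-1)\omega^2/(4g_1)\le1/(4g_1)$. So $\vartheta(0)<\pi/2$ and $\cos\vartheta(0)\ge1/(4g_1)$. It therefore suffices to show that $w(y)-w(x)\le\varphi(|y-x|)$ for all $x,y$.

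If not, the difference has a positive maximum at some $x\ne y$. Let $\ell=|y-x|$ and $e=(y-x)/\ell$. At both points $Dw=\varphi'(\ell)e$ and $W=\sec\vartheta(\ell)\ge2g_1$. For all vectors $\xi,\eta$,
\begin{equation}\label{second}
D^2w(y)\xi\cdot\xi-D^2w(x)\eta\cdot\eta\le\varphi''\,\big((\xi-\eta)\cdot e\big)^2+\frac{\varphi'}\ell\,|(\xi-\eta)^\perp|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $e$. At each of the two points write the equation as $a+b=W-g$, where $a=w_{ee}/W^2$ and $b$ is the trace of $D^2w$ on $e^\perp$.

The choices $(\xi,\eta)=(e,-e)$ and $(e,0)$ give $a_y-a_x\le4\vartheta'$ and $a_y\le0$. In particular $b_y\ge W-g_1\ge W/2$.

Now take $(\xi,\eta)=((1+t)\tau,\tau)$ in (\ref{second}), and sum over $\tau$ in an orthonormal basis of $e^\perp$. Since $b_y\ge0$, we get $b_y-b_x\le-2tb_y+(n-1)t^2\varphi'/\ell$. Minimizing in $t$ and using $\varphi'<W$,
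$$
b_y-b_x\le-\frac{\ell\,b_y^2}{(n-1)\varphi'}<-\frac{g_1\ell}{2(n-1)} .
$$
Subtracting the two equations gives
$$
-\omega\le g(x)-g(y)<4\vartheta'(\ell)-\frac{g_1\ell}{2(n-1)}\le-\omega,
$$
a contradiction. \qed

\nit{\bf Proof of Theorem \ref{main3}.}

\medskip
\nit{\bf Step 1:} Let $\kappa=\operatorname{div}(Dw/W)$ and $A=W^{-1}(\mathrm{Id}-Dw\otimes Dw/W^2)$, so that $A\,Dw=Dw/W^3$. The linearization in $w$ of $1-d\kappa-g/W=0$ is
$$
\mathcal L\phi=-d\operatorname{div}(A\,D\phi)+g\,A\,Dw\cdot D\phi .
$$
Its periodic kernel consists of the constants, and the kernel of its adjoint is spanned by a positive function $\sigma$. This means that
$$
J=A(d\,D\sigma+\sigma g\,Dw)
$$
is divergence free. By the implicit function theorem, $E$ and the mean-zero solution $w$ are smooth in $d$, and $\mathcal L(\partial_dw)=\kappa+\partial_dE/W$. Testing with $\sigma$ gives $\partial_dE\int\sigma/W=\int D\sigma\cdot Dw/W$. In terms of $J$,
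\begin{equation}\label{dern}
-d\,\frac{\partial E}{\partial d}\int\frac\sigma W=\int\frac{\sigma g|Dw|^2}W-\int W^2J\cdot Dw .
\end{equation}
Testing $\operatorname{div}J=0$ with $w$ and with $\log\sigma$ gives
\begin{equation}\label{ident}
\int J\cdot Dw=0,\qquad\int\frac{A^{-1}J\cdot J}\sigma=\int g\,J\cdot Dw .
\end{equation}

\nit{\bf Step 2:} Set
$$
\lambda=\frac4{(\sqrt{g_1}-\sqrt{g_0})^2},\qquad X=\sqrt{\lambda g},\qquad\Lambda=\frac{\sqrt{g_1}+\sqrt{g_0}}{\sqrt{g_1}-\sqrt{g_0}} .
$$
By (\ref{ident}), the right side of (\ref{dern}) equals
\begin{equation}\label{final}
\int\Big(\frac{\sigma g|Dw|^2}W+\lambda\frac{A^{-1}J\cdot J}\sigma-(W^2+X^2-\Lambda^2)\,J\cdot Dw\Big).
\end{equation}
By Cauchy--Schwarz, $(J\cdot Dw)^2\le(A^{-1}J\cdot J)|Dw|^2/W^3$. So the sum of the first two terms in (\ref{final}) is at least $2WX|J\cdot Dw|$.

We have $|X-\Lambda|\le1$. Since $\omega\le1/\sqrt2$ and $g_1\ge1$, Lemma \ref{grad} also gives
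$$
X+\Lambda\ge1+\frac{4\sqrt{g_0}(\sqrt{g_0}+\sqrt{g_1})}\omega\ge\frac{8g_1}\omega-7\ge(8\sqrt2-7)g_1>W .
$$
Wherever $Dw\ne0$ we have $W>1$, so $W$, $X$ and $\Lambda$ are the sides of a nondegenerate triangle. Thus $|W^2+X^2-\Lambda^2|<2WX$, and the integrand in (\ref{final}) is positive there. It is nonnegative where $Dw=0$. Since $v$ is not constant, neither is $w$, and $\partial_dE<0$. \qed

\end{document}
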